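# Selective inference for $\ell_1$-penalized generalized linear models in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that truncated Gaussian inference after an $\ell_1$-penalized generalized linear model at a fixed $\lambda$ is asymptotically valid when $p\gg n$ and the selected model grows. Validity is conditional on the selected variables and signs. The selection event is not affine, and the data may be discrete. The result covers the pivot of Taylor and Tibshirani. It also covers a sandwich version that needs no model for the variance and, for i.i.d. pairs, no correct model for the mean. Up to logarithms the error is $(L^2s/\sqrt n)^{1/5}$, where $s$ bounds the number of nearly active variables and $L$ bounds row sums of inverse information and covariance matrices. For bounded $L$, the range $s\ll\sqrt n$ is sharp up to logarithms. The proof rests on a Stein identity for sums of independent vectors that holds almost down to the lattice scale.

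## 1 Introduction

Selective inference provides tests and intervals for parameters that were chosen by looking at the data. We study the following instance. Let $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, be independent, with $x_i$ fixed or random. Let $\Lambda$ be a smooth function with $\Lambda''>0$, such as $t^2/2$, $\log(1+e^t)$ or $e^t$. At a fixed $\lambda$ we solve
$$
\hat\beta\in\operatorname*{argmin}_\beta\ \hat\psi(\beta)+\lambda\|\beta\|_1,\qquad \hat\psi(\beta)=\sum_i\{\Lambda(x_i^T\beta)-y_ix_i^T\beta\},\tag{1}
$$
and record the *state* $\mathcal E^*=(E,z)$, the support and signs of $\hat\beta$. The targets are the coordinates of the best fit within the selected model,
$$
\beta^E=\operatorname*{argmin}_{\operatorname{supp}\beta\subseteq E}\mathbb E\hat\psi(\beta).
$$
We want a pivot for $\beta_j^E$ that is uniform given the state.

Lee et al. (2016) found an exact pivot for the Gaussian linear model. Tian and Taylor (2017) removed Gaussianity for affine selection procedures. They ended with two open problems: inference after (1), which is not affine, and nonparametric extensions. Taylor and Tibshirani (2018) proposed a pivot for (1), with a sketch of its validity for fixed $p$.

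We solve the first problem in high dimensions, and the second for regression with a misspecified working model. We assume nothing about the length or position of the truncation interval. We also need no signal strength, screening or irrepresentability condition. The dimension may be exponential in a power of $n$, and for well-behaved designs the selected model may contain almost $\sqrt n$ variables. A logistic example shows that the exponent $1/2$ cannot be raised.

The main difficulty is one of scale. With $s$ borderline variables, the data typically lie within about $1/s$ standard errors of the boundary of the selection event. A third-order Lindeberg argument at this scale has error $s^3/\sqrt n$. We instead use an integration by parts formula with error $s/\sqrt n$, applied along a vector field that follows the curved selection event.

### 1.1 Related works

The guarantee of Tian and Taylor (2017) is marginal over the state. Their LASSO example has bounded sparsity, known variance and a condition on the truncation interval. For generalized linear models they test only the global null. Tibshirani et al. (2018) prove uniform validity for linear regression in fixed dimension, and give a high-dimensional counterexample.

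Our sandwich pivot is the construction of Markovic, Xia and Taylor (2017), also suggested by Taylor and Tibshirani (2018). The theory in both papers has $p$ fixed. Umezu and Takeuchi (2019) treat high-dimensional logistic regression after marginal screening, which is affine, assuming sure screening and $s^3=o(n)$. Duchemin and De Castro (2022) and Shen, Gregory and Huang (2026) propose other procedures for (1). Tian and Taylor (2018) and Perry, Panigrahi and Witten (2026) change the selection by adding noise. We know of no earlier proof that the truncated Gaussian pivot for the logistic or Poisson LASSO is valid in growing dimension.

Central limit theorems over polytopes with $d$ facets require $\log^3d\ll n$ in general (Fang and Koike, 2021; Chernozhukov et al., 2026). Here $\log d\approx s\log p$, so even for flat boundaries they would stop at $s\approx n^{1/3}$.

We borrow several tools. The method is that of Stein (1986). Expansions of the Stein identity go back to Barbour (1986); see also Koike (2024). Exponential smoothing of maxima is taken from Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013). Our coordinates are those of the normal map of Robinson (1992). Lemma 2 adapts arguments of Zhang and Huang (2008) and Belloni and Chernozhukov (2013).

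### 1.2 Organization of the paper

Section 2 defines the pivot and Section 3 states the main theorem. Section 4 gives applications and the counterexample. Section 5 contains the proofs, with three lemmas deferred to the appendix. Section 6 lists what remains open.

## 2 Selective inference with a penalized likelihood

### 2.1 Notations

Write $\psi=\mathbb E\hat\psi$, $g=\nabla\psi$, $H=\nabla^2\psi$ and $\hat H=\nabla^2\hat\psi$. We consider two variance estimates,
$$
\hat V=\hat H\quad\text{(model-based)},\qquad \hat V(\beta)=\sum_i\{y_i-\Lambda'(x_i^T\beta)\}^2x_ix_i^T\quad\text{(sandwich)},
$$
and in either case put $V=\mathbb E\hat V$.

For $A\subseteq\{1,\dots,p\}$, $D_A$ is the coordinate projection and $\Theta_A=(H_{AA})^{-1}$. Vectors and matrices indexed by $A$ are padded with zeros. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum and $\|\cdot\|_{\max}$ is the largest absolute entry.

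For a map $F$ with components $F_k$, let $\|\nabla^rF_k\|_1$ be the sum of the absolute values of all $r$-th partial derivatives. Set
$$
\|\nabla^rF\|_1=\sum_k\|\nabla^rF_k\|_1,\qquad \|\nabla^rF\|_\infty=\max_k\|\nabla^rF_k\|_1.
$$
The letter $C$ denotes universal constants.

### 2.2 A pivotal quantity

Put $\hat u=\hat\beta-\nabla\hat\psi(\hat\beta)$. By the KKT conditions, $\mathcal E^*=\mathcal E=(E,z)$ exactly when $\hat u$ lies in
$$
\mathcal C_{\mathcal E}=\{u:\ z_ku_k>\lambda\text{ for }k\in E,\ \ |u_k|\le\lambda\text{ for }k\notin E\}.
$$
For each state with $E\ne\emptyset$ fix any $j=j(\mathcal E)\in E$. Evaluate $\hat H$ and $\hat V$ at $\hat\beta$, and let $\hat\Theta=(\hat H_{EE})^{-1}$ and $\hat J=\hat HD_E+I-D_E$. Define
$$
\hat\tau^2=(\hat\Theta\hat V\hat\Theta)_{jj},\qquad \hat T=\frac{(\hat\beta+\lambda\hat\Theta z)_j-\beta^E_j}{\hat\tau},\qquad \hat\gamma=\frac{\hat\Theta e_j}{\hat\tau},\qquad \hat\zeta=\hat J^{-1}\hat V\hat\gamma.\tag{2}
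$$
Thus $\hat T$ is the standardized one-step estimator, and $\hat\zeta$ estimates its covariance with $\hat u$. With $d_\pm=\sup\{t\ge0:\hat u\pm t\hat\zeta\in\mathcal C_{\mathcal E}\}$, the pivot is
$$
P=\Pi(\hat T,d_-,d_+),\qquad \Pi(T,d_-,d_+)=\frac{\Phi(T)-\Phi(T-d_-)}{\Phi(T+d_+)-\Phi(T-d_-)}.
$$

In the model-based case $\hat\zeta=\hat\gamma$, and $P$ is the pivot of Taylor and Tibshirani (2018). The only unknown in $P$ is $\beta^E_j$, so inversion gives confidence intervals. Where any of these objects is undefined, it may be set arbitrarily.

## 3 Asymptotics in high dimensions

Throughout, $n\ge3$ and $\lambda\ge1$. The columns of the design have norm of order one.

**Assumption 1.** There are $B\ge2$, an integer $s\ge1$ and an $s$-sparse vector $\beta^0$ for which the following hold almost surely, with $\theta_i=x_i^T\beta^0$ and $\epsilon_i=y_i-\Lambda'(\theta_i)$.

1. $\|x_i\|_\infty\le B/\sqrt n$, and the principal submatrices of $\sum_i\mathbb Ex_ix_i^T$ of order at most $10s$ have eigenvalues in $[1/B,B]$.
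2. $\mathbb E[e^{|\epsilon_i|/B}\mid x_i]\le2$, $\ \sigma_i^2:=\mathbb E[\epsilon_i^2\mid x_i]\ge1/B$, and $\|\mathbb E\epsilon_ix_i\|_\infty\le B\lambda/n$.
3. For $|t-\theta_i|\le1$, $\Lambda''(t)\ge1/B$ and $|\Lambda^{(r)}(t)|\le B^rr!$ for all $r\ge2$.
4. For the model-based pivot only: $\mathbb E[\epsilon_i\mid x_i]=0$ and $\sigma_i^2=\Lambda''(\theta_i)$.

Part 3 holds for least squares, and for logistic and Poisson regression with bounded $\theta_i$. For the sandwich pivot, $\beta^0$ is only a reference point. If the pairs are i.i.d., the last condition in part 2 holds automatically at a minimizer of $\psi+\lambda\|\cdot\|_1$, whatever the law of $y_i$ given $x_i$.

### 3.1 Bounding the influence of one observation

Define, with all matrices evaluated at $\beta^0$,
$$
L=\max_{|A|\le10s}\max\{1,\ \|\Theta_A\|_\infty,\ \|\Theta_AV\Theta_A\|_\infty\}.
$$
One observation moves a fitted coefficient by at most about $L/\sqrt n$. The next theorem permits integration by parts whenever a single observation has a small effect on the test function. It needs neither a density nor a nonsingular covariance.

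**Theorem 1 (Stein identity).** *Let $(\xi_i,\xi_i')$, $i\le n$, be independent centered vectors in $\mathbb R^N\times\mathbb R^N$, with sums $S$ and $S'$. Suppose $\|\xi_i\|_\infty$ and $\|\xi_i'\|_\infty$ have $L^q$ norm at most $Aq^2/\sqrt n$ for all $q\ge1$, where $A\ge1$. For an integer $K\ge1$ put $w=(A+K+\log N)^C/\sqrt n$. Then every compactly supported $C^{K+1}$ map $F:\mathbb R^N\to\mathbb R^N$ satisfies*
$$
\Big|\mathbb E\operatorname{tr}\{\nabla F(S)\,\mathbb E[SS'^T]\}-\mathbb E\,S'^TF(S)\Big|\le\sum_{r=1}^Kw^r\sup\|\nabla^rF\|_1+\sqrt n\,w^{K+1}\sup\|\nabla^{K+1}F\|_1 .
$$

Suppose $\|\nabla^rF\|_1\le\varrho^r$ and $K\asymp\log n$. Then the bound is $\varrho/\sqrt n$ up to logarithms, as soon as that quantity is small.

### 3.2 Smoothness of the pivot

In suitable coordinates the pivot is uniformly Lipschitz, even for short or remote intervals.

**Lemma 1.** *For all $T$ and $d_\pm>0$,*
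$$
|\partial\Pi/\partial T|\le1/2,\qquad |\partial\Pi/\partial\log d_\pm|\le1 .
$$
*Replacing either $d_\pm$ by $\min(d_\pm,r)$ changes $\Pi$ by at most $e^{-r^2/32}$.*

### 3.3 Main result

Let $\ell=B+\lambda+\log(np)$. The nearly active variables form the set
$$
\hat A=\{k:|\nabla_k\hat\psi(\hat\beta)|\ge\lambda-1/\ell\}.
$$
Let $\pi_s$ be the probability that (1) has no solution or that $|\hat A|>s$.

**Theorem 2 (Conditional convergence of the pivot).** *Under Assumption 1, for either pivot,*
$$
\sum_{\mathcal E:\,E\neq\emptyset}\mathbb P(\mathcal E^*=\mathcal E)\sup_{0\le x\le1}\big|\mathbb P(P\le x\mid\mathcal E^*=\mathcal E)-x\big|\ \le\ \ell^C\Big\{\Big(\frac{L^2s}{\sqrt n}\Big)^{1/5}+\pi_s\Big\}.\tag{3}
$$

Call the right side $r_n$. By Markov's inequality, outside a set of states of total probability at most $\sqrt{r_n}$, intervals of every level have conditional coverage within $2\sqrt{r_n}$ of nominal. This applies even when each single state has exponentially small probability. The theorem also allows $\lambda$ to be small enough for pure noise variables to enter.

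## 4 Examples

### 4.1 Logistic, Poisson and least squares regression

The usual choice of $\lambda$ makes $\pi_s$ negligible.

**Lemma 2.** *There is a constant $C_B$, depending only on $B$, with the following property. Suppose Assumption 1 holds and $L^2s/\sqrt n\le\ell^{-C}$. If $\lambda\ge C_B\sqrt{\log(np)}$, $\|g(\beta^0)\|_\infty\le\lambda/4$ and $\|\beta^0\|_0\le s/C_B$, then $\pi_s\le2n^{-2}$.*

For bounded $B$, the eigenvalue bounds always give $L=O(\sqrt s)$. Hence:

**Corollary 1.** *Let Assumption 1 hold with $B$ bounded and $\lambda+\log p=n^{o(1)}$, and let $\lambda$ and $\beta^0$ be as in Lemma 2. Fix $c>0$. The left side of (3) tends to zero if $L=O(1)$ and $s\le n^{1/2-c}$. With no condition on $L$, it tends to zero if $s\le n^{1/4-c}$.*

With the sandwich pivot, this covers fixed designs with a correct sparse mean and unknown heteroskedastic or overdispersed errors. It also covers i.i.d. pairs with an arbitrary regression function, provided a minimizer $\beta^0$ of $\psi+(\lambda/4)\|\cdot\|_1$ is sparse and satisfies Assumption 1.

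For the model-based pivot, $L=O(1)$ if $H(\beta^0)$ is block diagonal with bounded blocks, or diagonally dominant with a fixed margin. The same holds for the sandwich pivot if also $\max_{|A|\le10s}\|V_{AA}\|_\infty=O(1)$.

**Example 1.** Consider a logistic model in which the $\sqrt n\,x_{ik}$ are independent random signs and $b=\beta^0/\sqrt n$ has $\|b\|_1=O(1)$. Then $H=wI+R$ with $w\asymp1$, and a mixed second difference gives $R_{kl}=O(|b_kb_l|)$. Since
$$
\Theta_A=w^{-1}I-w^{-2}R_{AA}+w^{-2}R_{AA}\Theta_AR_{AA},
$$
we get $L=O(1)$. So the Taylor–Tibshirani pivot is valid for $s\le n^{1/2-c}$. All the data here are discrete, and every nonzero coefficient may sit at the selection threshold.

### 4.2 Failure at the square root threshold

**Theorem 3.** *There are sequences of correctly specified, fixed-design logistic models that satisfy Assumption 1 with $B$ bounded, $\lambda=\log n$ and $\pi_s=0$, and for which the model-based pivot tends to $1$ in probability. This can be arranged with*

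1. *$L=O(1)$ and $s\asymp n^{1/2}(\log n)^{-3/2}$, or*
2. *$L=O(\sqrt s)$ and $s\asymp n^{1/3}(\log n)^{-1}$.*

In these models the coverage of equal-tailed intervals tends to zero. Part 1 shows that the sparsity range in Theorem 2 is sharp up to logarithms. Part 2 shows that $L$ cannot be removed. The cause is the quadratic remainder of the one-step estimator, familiar from the debiased LASSO (van de Geer et al., 2014).

## 5 Proof of the theorems

### 5.1 Proof of Theorem 1

Let $G_i$ be independent centered arrays with $N'$ entries, and let $q\ge\max(2,\log N')$. The Marcinkiewicz–Zygmund inequality, applied to each entry, gives
$$
\Big\|\,\big\|\textstyle\sum_iG_i\big\|_{\max}\Big\|_{L^q}\le C\sqrt q\,\Big(\sum_i\big\|\,\|G_i\|_{\max}\big\|_{L^q}^2\Big)^{1/2}.\tag{4}
$$

Fix $i$ and $k$, and write $\xi=\xi_i$, $a=\xi'_{ik}$. We work with formal power series in $t\in\mathbb R^N$. Let
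$$
m(t)=\mathbb Ee^{t\cdot\xi},\qquad Y=t\cdot\xi-\log m(t),\qquad \bar G=a\,\frac{Y}{e^Y-1}=\sum_{r\ge0}\langle\bar G_r,t^{\otimes r}\rangle .
$$
Since $\mathbb Ea=0$,
$$
\mathbb E[(\bar G-\mathbb E\bar G)e^{t\cdot\xi}]=m(t)\,\mathbb E[\bar G(e^Y-1)]=m(t)\,\mathbb E[aY]=m(t)\;t\cdot\mathbb E[a\xi].
$$
Put $G_r=\bar G_r-\mathbb E\bar G_r$, so that $G_0=a$. Comparing coefficients shows that every polynomial $f$ of degree at most $K$ satisfies
$$
\mathbb E[a\xi]\cdot\mathbb E\nabla f(\xi)=\sum_{r=0}^K\mathbb E\langle G_r,\nabla^rf(\xi)\rangle.\tag{5}
$$
The gain over the usual cumulant expansion is that every coefficient $G_r$ has mean zero.

The Taylor coefficients of $x/(e^x-1)$ are at most $1$ in absolute value. With the moment–cumulant formula this gives, for $r\le K$,
$$
\|\bar G_r\|_{\max}\le|a|\{(2K)^C(\|\xi\|_\infty+A/\sqrt n)\}^r.
$$
Let $G_{i,r}$ collect the arrays $G_r$ over $k$. Then $\|G_{i,r}\|_{\max}$ has $L^q$ norm at most $\{(2AKq)^C/\sqrt n\}^{r+1}$.

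Condition on $S-\xi_i$, and apply (5) to the Taylor polynomial at $0$ of $F_k(S-\xi_i+\cdot)$. The $r$-th derivatives of the Taylor remainders at $\xi_i$ have total $\ell_1$ norm at most $\|\xi_i\|_\infty^{K+1-r}\sup\|\nabla^{K+1}F\|_1$. Summing over $k$ and $i$ gives
$$
\mathbb E\operatorname{tr}\{\nabla F(S)\mathbb E[SS'^T]\}=\mathbb E\,S'^TF(S)+\sum_{r=1}^K\mathbb E\Big\langle\sum_iG_{i,r},\nabla^rF(S)\Big\rangle,
$$
up to an error of $\sqrt n\,w^{K+1}\sup\|\nabla^{K+1}F\|_1$. By (4), $\mathbb E\|\sum_iG_{i,r}\|_{\max}\le w^r$ for $r\ge1$. ∎

### 5.2 The score as a sum of independent vectors

In Sections 5.2–5.5 and Appendix B, both $a\lesssim b$ and $a=O(b)$ mean $|a|\le\ell^Cb$. We write $a\asymp b$ when $a\lesssim b\lesssim a$. Set
$$
\eta=(L^2s/\sqrt n)^{1/5},\quad \delta=\eta^2/s,\quad \kappa=\eta^3/s,\quad K=\lceil20\log n\rceil,\quad Q=K^2.
$$
We may assume $\eta\le\ell^{-C_0}$, with $C_0$ chosen last, since otherwise (3) is trivial. Any $O(\eta)$ quantity is then smaller than each fixed negative power of $\ell$ that occurs. Note that $L\lesssim\sqrt s$.

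All derivatives have order $r\le K+1$, so the product and chain rules produce at most $\ell^{Cr}$ terms. Let $\varphi$ be the distribution function of the average of $K+3$ independent $\mathrm{Unif}(0,1)$ variables. It is a $C^{K+2}$ step function with $|\varphi^{(r)}|\le\ell^{Cr}$.

Write $\Delta=\beta-\beta^0$. For a large constant $C_1$, let $\rho=\sqrt n/\ell^{C_1}$ and $\mathcal R=\{\beta:\|\Delta\|_1\le\rho/2\}$. Call $\beta$ *local* if it is $4s$-sparse and $\|\Delta\|_2\lesssim\sqrt s$. Local points have $\|\Delta\|_1\lesssim s$, so they lie well inside $\mathcal R$.

Let $\omega_i$ be a function on $[-1,1]$, determined by $(x_i,y_i)$, with $|\omega_i^{(r)}|\le\ell^{C(r+1)}(1+\epsilon_i^2)$. Let $\xi_i\in\mathbb R^N$ be the centered version of the vector with coordinates
$$
\omega_i^{(r)}(0)\,\rho^r\,x_{ik}x_{il_1}\cdots x_{il_r}/r!,\qquad 0\le r\le K,\quad k,l_1,\dots,l_r\le p .
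$$
These vectors satisfy the hypothesis of Theorem 1 with $A\lesssim1$ and $\log N\lesssim1$.

Let $M(\beta)$ be the $p\times N$ matrix whose $k$-th row has entry $\Delta_{l_1}\cdots\Delta_{l_r}/\rho^r$ at $(k,l_1,\dots,l_r)$, and zeros elsewhere. On $\mathcal R$, each row has $\ell_1$ norm at most $2$. Each partial derivative of a row, of order $r\ge1$, has $\ell_1$ norm at most $(\ell^C/\sqrt n)^r$. By Taylor's theorem, on $\mathcal R$,
$$
\Big\|M(\beta)\sum_i\xi_i-\sum_i\big\{\omega_i(x_i^T\Delta)x_i-\mathbb E\,\omega_i(x_i^T\Delta)x_i\big\}\Big\|_\infty\le n^{-12}\sum_i(1+\epsilon_i^2).\tag{6}
$$

Let $S$ and $S^\circ$ be the sums $\sum_i\xi_i$ for the two choices
$$
\omega_i(t)=y_i-\Lambda'(\theta_i+t),\qquad \omega_i^\circ(t)=\epsilon_i\Lambda''(\theta_i+t)/\sigma_i^2 .
$$
Put $q_S(\beta)=g(\beta)-M(\beta)S$. By (4), (6) and Markov's inequality, there are $R\lesssim1$ with $R\ge8+4\log N$ and an event $\Omega_0$ of probability at least $1-n^{-2}$ on which, throughout $\mathcal R$,
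$$
\|S\|_\infty,\|S^\circ\|_\infty\le R/2,\qquad \|q_S-\nabla\hat\psi\|_\infty\le n^{-10},\qquad \|\hat H-H\|_{\max}+\|\hat V-V\|_{\max}\lesssim n^{-1/2}.\tag{7}
$$
For the last bound, apply the same expansion to $\sqrt n\,x_{il}\Lambda''(\theta_i+t)$ and $\sqrt n\,x_{il}\omega_i(t)^2$ for each $l$.

**Lemma 3.** *Let $|A|\le10s$.*

*(a) On $\mathcal R$, the eigenvalues of $H_{AA}$ and $V_{AA}$ are $\asymp1$. Their partial derivatives of order $r\ge1$ have operator norm at most $(\ell^C/\sqrt n)^r$. For $10s$-sparse $b,e$, the derivatives in direction $e$ satisfy*
$$
|a^T(\partial_eH)b|+|a^T(\partial_eV)b|\lesssim n^{-1/2}\|a\|_1\|b\|_2\|e\|_2 .
$$

*(b) At local points, $\|\Theta_A\|_\infty+\|\Theta_AV\Theta_A\|_\infty\lesssim L$.*

*(c) Let $D$ be diagonal with entries in $[0,1]$, at most $4s$ of them nonzero. At local points, $J=HD+I-D$ satisfies*
$$
\|J^{-1}\|_\infty\lesssim L,\qquad \|J^{-1}H\|_{\max}\lesssim1,\qquad \min_k(J^{-1}H)_{kk}\ge\ell^{-C}.
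$$
*If $D=D_E$, then also $\|J^{-1}V\Theta_E\|_\infty\lesssim L$.*

*(d) Let $\beta$ have support $E$ with $|E|\le4s$. If $\|g(\beta)\|_\infty\lesssim1$, then $\beta$ is local, and $\beta^E$ exists, is unique and is local. On $\Omega_0$, $\beta$ is also local if $\|\nabla\hat\psi(\beta)\|_\infty\lesssim1$.*

For $S'\in\{S,S^\circ\}$ define $\Sigma_{S'}(\beta)=M(\beta)\,\mathbb E[SS'^T]\,M(\beta)^T$.

**Lemma 4.** *At local points, $\|\Sigma_{S^\circ}-H\|_{\max}\lesssim\sqrt{s/n}$. Take $S'=S$ for the sandwich pivot and $S'=S^\circ$ for the model-based pivot. Then $\|\Sigma_{S'}-V\|_{\max}\lesssim n^{-1/2}$, and on $\Omega_0$ we have $\|MS'-MS\|_\infty\lesssim s/\sqrt n$.*

*Proof.* By (6), $\Sigma_S$ and $\Sigma_{S^\circ}$ equal $\sum_i\operatorname{Cov}(\omega_ix_i)$ and $\sum_i\operatorname{Cov}(\omega_ix_i,\omega_i^\circ x_i)$ up to entries $O(n^{-10})$. Here the functions are evaluated at $x_i^T\Delta$. We have
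$$
\omega_i=\epsilon_i+O(|x_i^T\Delta|),\qquad \sum_i\mathbb E(x_i^T\Delta)^2\lesssim s .
$$
With Assumption 1.2 this gives $\sum_i\|\mathbb E\omega_ix_i\|_\infty^2\lesssim s/n$, which proves the sandwich claim. The first claim follows from these bounds, Cauchy–Schwarz, and the identity $\mathbb E[\epsilon_i\omega_i^\circ\mid x_i]=\Lambda''(x_i^T\beta)$.

In the model-based case $\mathbb E[\omega_i^\circ\mid x_i]=0$ and $\mathbb E[\omega_i\omega_i^\circ\mid x_i]=\Lambda''(x_i^T\beta)$, so the sum of covariances is exactly $H$. Also $\omega_i^\circ(0)=\omega_i(0)$, so $S$ and $S^\circ$ agree in the coordinates with $r=0$. The other entries of a row of $M$ have $\ell_1$ norm $O(s/\sqrt n)$. ∎

### 5.3 Smoothing the KKT conditions

Let $b$ be the odd function with $b'(t)=\varphi((t-t_0)/\kappa)^Q$ for $t\ge0$. Choose $t_0\in[\lambda-\kappa,\lambda]$ so that $b(t)=t-\lambda$ for large $t$. Then $b$ equals soft thresholding at $\lambda$ whenever $\big||t|-\lambda\big|\ge\kappa$. Both $b(t)$ and $t-b(t)$ are nondecreasing, and
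$$
|b^{(r)}|\le(\ell^C/\kappa)^{r-1}(b')^{1-1/K}\le(\ell^C/\kappa)^{r-1}(b'+1/n),\qquad 2\le r\le K+1.\tag{8}
$$
The second inequality follows by considering $b'\ge n^{-2}$ and $b'<n^{-2}$ separately.

Put $\beta(u)=(b(u_k))_k$. Treating $S$ as a free variable, the smoothed KKT equation is
$$
\Psi(u,S):=q_S(\beta(u))+u-\beta(u)=0.\tag{9}
$$

We count nearly active coordinates by $\nu(u)=\sum_k\nu_0(u_k)$, where
$$
\nu_0(t)=\exp\{-2\ell\,\varphi(3\ell(\lambda-|t|)-1)\}.
$$
This function equals $1$ for $|t|\ge\lambda-1/(3\ell)$, and is at most $1/p$ for $|t|\le\lambda-2/(3\ell)$. It satisfies $|\nu_0^{(r)}|\le\ell^{Cr}\nu_0$. Hence the cutoff $\chi=1-\varphi(\nu/s-2)$ has $\|\nabla^r\chi\|_1\le\ell^{Cr}$. It equals $1$ where $\nu\le2s$ and $0$ where $\nu\ge3s$. Define
$$
U=\{u:\nu(u)<4s,\ \|\Psi(u,0)\|_\infty<3R\},\qquad \mathcal O=\{S:\|S\|_\infty<R,\ (9)\text{ has a solution in }U\}.
$$

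For $u\in U$, the point $\beta(u)$ is local by Lemma 3(d), because $\|u-\beta(u)\|_\infty\le\lambda$. In particular $U$ is bounded. Write
$$
D=\operatorname{diag}(b'(u_k)),\quad J=HD+I-D,\quad Z=\nabla_\beta(MS),\quad J_S=\nabla_u\Psi=J-ZD.
$$
If $\|S\|_\infty<R$ then $\|Z\|_{\max}\lesssim n^{-1/2}$. A Neumann series therefore gives
$$
J_S^{-1}=(I+\Xi)J^{-1},\qquad \|\Xi\|_\infty\lesssim Ls/\sqrt n.\tag{10}
$$
By Lemma 3(a), local points $\beta,\beta'$ also satisfy
$$
\langle q_S(\beta)-q_S(\beta'),\beta-\beta'\rangle\ge\ell^{-C}\|\beta-\beta'\|_2^2.\tag{11}
$$

**Lemma 5.** *The set $\mathcal O$ is open. On it, the solution $u(S)\in U$ is unique and $C^{K+1}$, with $\nabla u=J_S^{-1}M$ and $\|\nabla^ru\|_\infty\lesssim L(\ell^CL^2/\kappa)^{r-1}$.*

*Proof.* For two solutions, the left side of (11) is nonpositive by the monotonicity of $b(t)$ and $t-b(t)$. So they have the same $\beta$, and then the same $u$ by (9). The implicit function theorem gives openness, smoothness and the formula for $\nabla u$.

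We claim that, with derivatives taken in $(u,S)$,
$$
\|J_S^{-1}\nabla^r\Psi\|_\infty\le L(\ell^C/\kappa)^{r-1},\qquad r\ge2.\tag{12}
$$
By (10) we may use $J^{-1}$ in place of $J_S^{-1}$. The chain rule gives three kinds of terms.

The first is $(H-I-Z)\operatorname{diag}(b^{(r)}(u_k))$. Since $J^{-1}(H-I)D=I-J^{-1}$, its contribution obeys (12) by (8) and Lemma 3(c).

The second kind contains a derivative of $q_S$ of order $k\ge2$. Its entries are at most $(\ell^C/\sqrt n)^{k-1}$, and only $4s$ coordinates of $\beta$ vary. Such a term has norm at most
$$
(4s)^k(\ell^C/\sqrt n)^{k-1}(\ell^C/\kappa)^{r-k}\le(\ell^C/\kappa)^{r-1}.
$$

The third kind has one derivative in $S$ and $r-1$ derivatives of $M(\beta(u))$. It obeys the same bound. As $\|J^{-1}\|_\infty\lesssim L$, this proves (12).

Now differentiate the local inverse of $(u,S)\mapsto(\Psi,S)$. Its $r$-th derivative is a signed sum over rooted trees with $r$ labelled leaves in which each internal vertex has at least two children. There are at most $(3r)^r$ such trees. A leaf contributes the inverse Jacobian, of norm $O(L)$. A vertex with $k$ children contributes (12) with $r=k$. There are at most $r-1$ internal vertices, and their values of $k-1$ sum to $r-1$. This gives the bound. ∎

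Let $\Omega$ be the part of $\Omega_0$ on which $\hat\beta$ exists and $|\hat A|\le s$.

**Lemma 6.** *On $\Omega$ we have $S\in\mathcal O$, and $u=u(S)$ satisfies $\nu(u)\le2s$. If no $|u_k|$ is within $\kappa$ of $\lambda$, then $\|\beta(u)-\hat\beta\|_2+\|u-\hat u\|_\infty\lesssim n^{-9}$.*

*Proof.* By Lemma 3(d), $\hat\beta$ is local. Put $\hat c=-\nabla\hat\psi(\hat\beta)$. For the observed $S$, the field $q_S$ is a gradient. The maximal monotone graph $\{(b(t),t-b(t))\}$ is the subdifferential of a convex function on $\mathbb R$, which we use as a coordinatewise penalty.

Minimize the potential of $q_S$ plus this penalty over $\{\beta:\operatorname{supp}\beta\subseteq\hat A,\ \|\beta-\hat\beta\|_2\le1\}$. At a minimizer there are numbers $u_k$, $k\in\hat A$, with $\beta_k=b(u_k)$ and $c_k=u_k-\beta_k$, such that $\langle q_S(\beta)+c,\beta-\hat\beta\rangle\le0$. By (7) and (11),
$$
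\ell^{-C}\|\beta-\hat\beta\|_2^2\le\sum_{k\in\hat A}(\hat c_k-c_k)(\beta_k-\hat\beta_k)+n^{-9}\|\beta-\hat\beta\|_2 .
$$

If $\big||u_k|-\lambda\big|\ge\kappa$, the $k$-th summand is nonpositive, because both pairs lie on the graph of $\lambda\partial|\cdot|$. Otherwise suppose, by symmetry, that $u_k>0$. Then $0\le\beta_k\le\kappa$ and $\lambda-\kappa\le c_k\le\lambda$. The summand can be positive only if $0\le\hat\beta_k<\beta_k$ and $c_k<\hat c_k\le\lambda$, so it is at most $\kappa^2$.

If there are $k_0$ indices of the second kind, we get $\|\beta-\hat\beta\|_2\lesssim\kappa\sqrt{k_0}+n^{-9}=O(\eta)$. The minimizer is therefore interior, and $u=\beta-q_S(\beta)$ on $\hat A$. Define the other coordinates of $u$ by the same formula. By (7) and Lemma 3(a), $\|u-\hat u\|_\infty\lesssim\kappa\sqrt{k_0}+n^{-9}$.

Hence $|u_k|\le\lambda-2/(3\ell)$ off $\hat A$. So $\beta=\beta(u)$, equation (9) holds, and $\nu(u)\le s+1$. Finally $\|\Psi(u,0)\|_\infty=\|MS\|_\infty\le R$, so $u\in U$. ∎

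Write $\mathbb E_0$ for expectation restricted to $\Omega_0\cap\{S\in\mathcal O\}$, with $u=u(S)$.

**Lemma 7.** *Let $v:U\to\mathbb R^p$ be $C^{K+1}$ and vanish where $\nu\ge3s$. Suppose $\|\nabla^rv\|_1\le a(\ell^C/\kappa)^r$ for $0\le r\le K+1$. Then, for $S'\in\{S,S^\circ\}$,*
$$
\mathbb E_0\big[\operatorname{tr}(\nabla v\,J_S^{-1}\Sigma_{S'})-v^TMS'\big]=O\Big(\frac{aL}{\kappa\sqrt n}\Big).
$$

*Proof.* Let $\chi_0(S)=1-\varphi(e^{-3R/4}\sum_\iota\cosh S_\iota-1)$. On $\Omega_0$ it equals $1$ and has zero gradient. It is supported in $\|S\|_\infty\le3R/4+\log4<R$, and $\|\nabla^r\chi_0\|_1\le\ell^{Cr}$.

Put $F=\chi_0M^Tv$ on $\mathcal O$. Solutions of (9) have $\|\Psi(u,0)\|_\infty\le2R$, and $v$ is supported in $\{\nu\le3s\}$. So $F$ has compact support in $\mathcal O$, and we extend it by zero.

As a function of $u$, $M^Tv$ satisfies the bounds assumed for $v$, with $2a$ in place of $a$. By Lemma 5, a chain rule term of order $r$ with $k\ge1$ blocks is at most $a\ell^{Cr}\kappa^{-k}L^k(L^2/\kappa)^{r-k}$. Hence
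$$
\|\nabla^rF\|_1\le(a/L)(\ell^CL^2/\kappa)^r,\qquad r\ge1 .
$$
Since $L^2/(\kappa\sqrt n)=\eta^2$, the error in Theorem 1 is $O(aL/(\kappa\sqrt n))$. The complement of $\Omega_0$ contributes less, because $\|\mathbb E[SS'^T]\|_{\max}$ and $\mathbb E\|S'\|_\infty^2$ are $O(1)$.

On $\Omega_0$, the part of $\nabla F$ in which $v$ is differentiated is $M^T\nabla v\,J_S^{-1}M$. This gives the stated trace. The part in which $M$ is differentiated has $\ell_1$ norm $O(asL/\sqrt n)$, and $s\le1/\kappa$. ∎

### 5.4 Distance to the selection boundary

**Lemma 8.** *The event $\Omega_1=\Omega\cap\{\min_k\big||u_k|-\lambda\big|>\eta/s\}$ satisfies $\mathbb P(\Omega_1^c)\lesssim\eta+\pi_s$.*

*Proof.* Using $\varphi$, build an odd nondecreasing $h$ with $|h|\le4$ and $|h^{(r)}|\le(\ell^Cs/\eta)^r$. We require $h'=s/\eta$ within $\eta/s$ of $\pm\lambda$, and $h=0$ on $[0,\lambda-2\eta/s]$. On $U$, at most $4s$ coordinates lie in the support of $h$. So Lemma 7 applies to $v_k=\chi(u)h(u_k)$ and $S'=S^\circ$, with $a\lesssim s$.

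Put $Y=J_S^{-1}\Sigma_{S^\circ}$. By (10) and Lemma 4, $\|Y-J^{-1}H\|_{\max}\lesssim Ls/\sqrt n$. Lemma 3(c) then gives $\|Y\|_{\max}\lesssim1$ and $Y_{kk}\ge\ell^{-C}$. Therefore
$$
\operatorname{tr}(\nabla v\,Y)=\chi\sum_kh'(u_k)Y_{kk}+O(s),\qquad v^TMS^\circ=O(s).
$$
Lemma 7 yields $\mathbb E_0[\chi\sum_kh'(u_k)]\lesssim s$. The integrand is nonnegative, and it is at least $s/\eta$ on $\Omega\setminus\Omega_1$. ∎

### 5.5 Proof of Theorem 2

We construct a smooth version of the pivot, solve a Stein equation for it, and compare it with $P$.

**Step 1. Population quantities.** Fix a state with $E\neq\emptyset$. The *slacks* of a point $u$ are the numbers $z_ku_k-\lambda$ for $k\in E$, and $\lambda\pm u_k$ for $k\notin E$. Put
$$
m(u)=\Big(1-\sum_{\text{slacks }c}e^{2-c/\delta}\Big)_+,\qquad U_{\mathcal E}=\{u\in U:m(u)>0\}.
$$
On $U_{\mathcal E}$ every slack exceeds $2\delta>\kappa$. So these sets are disjoint, and on $U_{\mathcal E}$ we have $D=D_E$ and $\beta=D_Eu-\lambda z$.

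Define $\tau,T,\gamma,\zeta$ on $U_{\mathcal E}$ by (2), using $\beta$, $H(\beta)$ and $V(\beta)$ in place of their estimates. They depend only on $u_E$. Note that $\zeta_E=\Theta_EV\gamma$, and that $\zeta_k=V_{kE}\gamma_E-H_{kE}\zeta_E$ for $k\notin E$. Lemma 3 gives
$$
\tau\asymp1,\qquad \|\zeta\|_\infty\lesssim1,\qquad \|\gamma\|_1+\|\zeta_E\|_1\lesssim L .
$$
It also bounds each partial derivative of order $r\ge1$ of $1/\tau$, of $\zeta_k$, and of $\gamma$ (in $\ell_2$ norm) by $(\ell^C/\sqrt n)^r$.

We have $\Psi(u,0)_E=g(\beta)_E+\lambda z$ and $g(\beta^E)_E=0$. Expanding $g$ around $\beta$ and using Lemma 3(a),
$$
\gamma^T\Psi(u,0)=T+O(Ls/\sqrt n).\tag{13}
$$
In particular $|T|\lesssim L$. Let $\partial=\zeta(u)\cdot\nabla_u$. Since $T=(\beta_j-\beta_j^E)/\tau+\lambda z^T\gamma$ and $\zeta_j=\tau$,
$$
\partial T=1+O(Ls/\sqrt n),\qquad \|\partial\zeta\|_\infty\lesssim L/\sqrt n.\tag{14}
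$$

**Step 2. A smooth pivot.** Fix $R_1\lesssim L$ with $R_1\ge4\sup|T|+6\ell$. Define
$$
w(t)=e^{-Tt-t^2/2},\quad m_t=m(u+t\zeta),\quad f_t=w(t)m_t^Q,\quad W_\pm=\int_0^{R_1}f_{\pm t}\,dt,\quad \tilde P=\frac{W_-}{W_-+W_+}.
$$
The function $\log f_t+t^2/2$ is concave, so on one half-line it is at most its value at $0$. Hence $\min(W_-,W_+)\le2m^Q$.

For $x\in[\eta,1-2\eta]$ let $h_x(t)=1-\varphi((t-x)/\eta)$. For each state choose any such $x$ and any sign. Put
$$
\bar h=\pm\Big(h_x-\int_0^1h_x\Big),\qquad \mathcal H(t)=\int_0^t\bar h,\qquad G=(W_-+W_+)\,\mathcal H(\tilde P)\ \text{ on }U_{\mathcal E}.
$$
Set $G=0$ on the rest of $U$. Since $|\mathcal H(t)|\le\min(t,1-t)$, we have $|G|\le2$.

Call $W_\pm$ *relevant* at $u$ if $W_\pm\le(2/\eta)\min(W_-,W_+)$. A relevant integral is at most $4m^Q/\eta$. The function $\mathcal H$ is linear on $[0,\eta]$ and on $[1-\eta,1]$, and vanishes at $0$ and $1$. So if one integral is not relevant at $u$, then near $u$ the function $G$ is a constant multiple of the other.

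**Step 3. Derivatives of $G$.** For $|t|\le R_1$, Step 1 gives $\|\nabla^r(tT)\|_1\le\ell^{Cr}s$ and $\|\nabla^r(u+t\zeta)\|_\infty\le\ell^{Cr}$. Hence
$$
\|\nabla^rf_t\|_1\le(\ell^C/\delta)^r\,w(t)\,m_t^{Q-r}.
$$

Suppose $W_+$ is relevant, and let $d=\sup\{t\le R_1:m_t>0\}$. By concavity, $m_t\ge m/2$ on $[0,d/2]$. Thus $\int_0^{d/2}w\le2^{Q+2}/\eta$. On this interval $w(2t)\le w(t)^2$, and $w\le1+|T|\int_0^{d/2}w$ because $w'\le|T|w$. It follows that $\int_0^dw\le C^Q$. The same argument applies to $W_-$. For a relevant integral, Hölder's inequality now gives
$$
\int_0^{R_1}w(\pm t)\,m_{\pm t}^{Q-r}\,dt\le C^r\,W_\pm^{1-r/Q}.\tag{15}
$$

As a function of $(W_-,W_+)$, $G$ is homogeneous of degree one. Its $k$-th partial derivatives are at most $(\ell^C/\eta)^k(W_-+W_+)^{1-k}$. Only relevant integrals enter the chain rule, and $\eta\delta=\kappa$. So (15) gives
$$
\|\nabla^rG\|_1\le8\eta^{-1}(\ell^C/\kappa)^r\,m^{Q-r},\qquad 0\le r\le K+1.\tag{16}
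$$
These bounds vanish as $m\to0$, so $G$ is $C^{K+1}$ on $U$. The same is true of $G\gamma$.

**Step 4. The Stein equation.** Direct differentiation gives
$$
(\partial-T)f_t=\frac{d}{dt}f_t+t(1-\partial T)f_t+t\,w(t)\,\nabla(m^Q)(u+t\zeta)\cdot\partial\zeta .
$$
Integrate over the range of a relevant integral. By (14) and (15), the last two terms contribute $O(L^2/(\eta\delta\sqrt n))=O(\eta^2)$. Also $f_{\pm R_1}\le e^{-R_1^2/4}\le1/n$. Thus $(\partial-T)W_\pm=\mp m^Q+O(\eta^2)$ for relevant integrals.

The partial derivatives $G_\pm$ of $G$ in $W_\pm$ are bounded by $2$. They satisfy $G=G_-W_-+G_+W_+$ and $G_--G_+=\bar h(\tilde P)$. Therefore
$$
(\partial-T)G=m^Q\,\bar h(\tilde P)+O(\eta^2)\quad\text{on }U_{\mathcal E}.\tag{17}
$$

**Step 5. Integration by parts.** Apply Lemma 7 to $v=\chi G\gamma$, with $S'$ as in Lemma 4. By (16) and Step 1 we can take $a\lesssim L/\eta$. The error is then $O(L^2/(\eta\kappa\sqrt n))=O(\eta)$.

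With $Y=J_S^{-1}\Sigma_{S'}$,
$$
\operatorname{tr}(\nabla v\,Y)=\nabla(\chi G)\cdot Y\gamma+\chi G\operatorname{tr}(\nabla\gamma\,Y).
$$
The last trace involves only $Y_{EE}=\{(H-Z)_{EE}\}^{-1}(\Sigma_{S'})_{EE}$, which has operator norm $O(1)$. The columns of $\nabla\gamma$ have $\ell_2$ norm $O(n^{-1/2})$, so this trace is $O(s/\sqrt n)$.

Next, $J_S(Y\gamma-\zeta)=(\Sigma_{S'}-V)\gamma+Z\zeta_E$. Hence $\|Y\gamma-\zeta\|_\infty\lesssim L^2/\sqrt n$, and by (16), replacing $Y\gamma$ by $\zeta$ costs $O(\eta)$. The term $G\,\partial\chi$ is $O(1)$ and vanishes on $\Omega$.

Finally, $MS=\Psi(u,0)$. So Lemma 4 and (13) give $v^TMS'=\chi GT+O(\eta)$. Altogether,
$$
\mathbb E_0[\chi(\partial-T)G]=O(\eta+\pi_s).
$$

On $\Omega_1$, Lemma 6 shows that $u$ and $\hat u$ lie in the same set $\mathcal C_{\mathcal E}$ and that $\chi=1$. All slacks of $u$ exceed $\delta/\eta$, so $m^Q\ge1-1/n$. We now use (17) and Lemma 8, and optimize $x$ and the sign separately for each state. This gives
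$$
\sum_{\mathcal E:\,E\ne\emptyset}\ \sup_x\Big|\mathbb E\Big[\Big(h_x(\tilde P)-\int_0^1h_x\Big);\ \Omega_1,\ \mathcal E^*=\mathcal E\Big]\Big|\lesssim\eta+\pi_s.\tag{18}
$$

**Step 6. Comparison with $P$.** Work on $\Omega_1$. By (7) and Lemma 6, the entries of $\hat H(\hat\beta)-H(\beta)$ and $\hat V(\hat\beta)-V(\beta)$ are $O(n^{-1/2})$. So (10) holds with $\hat J$ in place of $J_S$, and $\|\hat\Theta\|_\infty\lesssim L$. We have the identity
$$
\hat J(\hat\tau\hat\zeta-\tau\zeta)=(\hat V-V)\hat\Theta e_j-V\Theta_E(\hat H-H)\hat\Theta e_j-\tau(\hat H-H)\zeta_E .
$$
With Lemma 3(c) it gives $\|\hat\tau\hat\zeta-\tau\zeta\|_\infty\lesssim L^2/\sqrt n$. The $j$-th coordinate of this vector is $\hat\tau^2-\tau^2$. Hence $|\hat\tau-\tau|+\|\hat\zeta-\zeta\|_\infty\lesssim L^2/\sqrt n$. Since $\|\Theta_Ez\|_1\lesssim s$,
$$
\hat\tau\hat T-\tau T=\hat\beta_j-\beta_j-\lambda(\Theta_Ez)^T(\hat H-H)\hat\Theta e_j=O(Ls/\sqrt n).
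$$
As $|T|\lesssim L\lesssim s$, we get $\hat T-T=O(\eta^5)$.

For $|t|\le6\ell$, the points $u+t\zeta$ and $\hat u+t\hat\zeta$ differ by at most $\delta$ in each coordinate. All slacks of $\hat u$ are at least $\delta/(2\eta)$, and slacks are affine in $t$. With $\eta'=20\ell\eta$ it follows that, for $0\le t\le6\ell$,
$$
m_{\pm t}^Q\ge1-1/n\ \text{ if }t\le(1-\eta')d_\pm,\qquad m_{\pm t}=0\ \text{ if }t\ge(1+\eta')d_\pm .
$$
Because $\{t:m_t>0\}$ is an interval,
$$
(1-1/n)\int_0^{(1-\eta')\min(d_\pm,6\ell)}w(\pm t)\,dt\ \le\ W_\pm\ \le\ \int_0^{d'_\pm}w(\pm t)\,dt .
$$
Here $d'_\pm=(1+\eta')d_\pm$ if this is at most $6\ell$, and $d'_\pm=\infty$ otherwise. Lemma 1 now gives $|\tilde P-P|\lesssim\eta$.

On $\Omega_1$, the indicator of $\{P\le x\}$ therefore lies between $h_{x-O(\eta)}(\tilde P)$ and $h_{x+O(\eta)}(\tilde P)$. Near the endpoints we use the constants $0$ and $1$ instead. These bounding functions have integrals $x+O(\eta)$. So (18) and Lemma 8 give (3). ∎

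### 5.6 Proof of Theorem 3

In this proof $O$ and $\asymp$ have their usual meanings. Let $m\to\infty$ through powers of $2$, and let $a=1$ or $a=\sqrt m$. Choose a multiple $n$ of $2m$ with $n\asymp a^2m^2\log^3m$. With $\lambda=\log n$,
$$
b_n:=am\lambda^2/\sqrt n\asymp\sqrt\lambda .
$$
Take $p=s=m+1$, so that $\pi_s=0$. The two values of $a$ give the two stated orders of $s$.

**The model.** Split the observations into $m$ equal groups, and let $G$ be the first. Take a Hadamard matrix of order $m$ whose first row and column consist of ones. Repeat its rows over the groups to obtain $h_1,\dots,h_m\in\{\pm1\}^n$. Then $h_1=\mathbf 1$ and $\sum_{k\ge1}h_k=m\mathbf 1_G$. Let $h_0\in\{\pm1\}^n$ sum to zero in each group. The columns of $X$ are
$$
X_0=h_0/\sqrt n,\qquad X_k=(h_k+ah_0/m)/\sqrt n\quad(k\ge1).
$$
The eigenvalues of $X^TX$ lie in $[1/4,4]$. The columns of $X^*=X(X^TX)^{-1}$ are
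$$
X_0^*=(h_0-a\mathbf 1_G)/\sqrt n,\qquad X_k^*=h_k/\sqrt n\quad(k\ge1).
$$

Put $z=(-1,1,\dots,1)$ and $\beta^0=\sqrt n(e_1-ae_0/m)+30\lambda z$. Then $\theta=X\beta^0$ satisfies $\|\theta-\mathbf 1\|_2=O(\lambda\sqrt m)$ and $\|\theta-\mathbf 1\|_\infty=o(1)$. So Assumption 1 holds with bounded $B$.

Direct inversion gives $\|(X_A^TX_A)^{-1}\|_\infty\le2+a$ for every $A$. With $w=\Lambda''(1)$, the rows of $H-wX^TX$ have $\ell_2$ norm $O(\lambda\sqrt{m/n})$. The resolvent identity then gives $L=O(a(1+\lambda m/\sqrt n))=O(a)$.

**The selected state.** The function $\hat\psi(\beta)+\lambda z^T\beta$ is strongly convex on a ball of radius $\sqrt{n/m}$ about $\beta^0$. Its gradient at $\beta^0$ has norm $O_P(\lambda\sqrt m)=o_P(\sqrt{n/m})$. So it has a minimizer $\beta^0+\Delta$ with $\|\Delta\|_2=O_P(\lambda\sqrt m)$.

Put $t=X\Delta$ and $r=\Lambda'(\theta+t)-\Lambda'(\theta)-wt$, coordinatewise. Then $\|t\|_\infty=o_P(1)$, $\|r\|_1=O_P(\lambda^2m)$ and $\|r\|_2=o_P(\lambda\sqrt m)$. Stationarity reads
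$$
w\Delta=X^{*T}(\epsilon-r)-\lambda(X^TX)^{-1}z .
$$
The first term is $O_P(\sqrt{\log m}+b_n)=o_P(\lambda)$, uniformly over coordinates. With probability tending to one, $|\Delta_k|\le11\lambda$ for all $k\ge1$, and $|\Delta_0|=O(a\lambda)=o(a\sqrt n/m)$. The minimizer then has signs $z$ and all coordinates at least $\lambda$ in absolute value. So it equals $\hat\beta$, we have $\beta^E=\beta^0$, and $d_-\to\infty$.

The projection of $\epsilon$ on the column space of $X$ has norm $O_P(\sqrt m)$. Multiplying the last display by $X$ therefore gives
$$
\|wt+\lambda m\mathbf 1_G/\sqrt n\|_2=o_P(\lambda\sqrt m).\tag{19}
$$

**The bias.** Take $j=0$. By the KKT conditions, $\hat\tau\hat T=(X\hat\Theta e_0)^T(\epsilon+q)$, where
$$
q_i=\Lambda''(\theta_i+t_i)t_i-\Lambda'(\theta_i+t_i)+\Lambda'(\theta_i)=\{\Lambda'''(1)/2+o_P(1)\}t_i^2
$$
uniformly in $i$. The vector
$$
wX\hat\Theta e_0-X_0^*=-X\hat\Theta X^T\operatorname{diag}\{\Lambda''(\theta_i+t_i)-w\}X_0^*
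$$
lies in the column space and has norm $O_P(a\lambda\sqrt{m/n})$. Since $\|q\|_2=o_P(\lambda\sqrt m)$, its inner product with $\epsilon+q$ is $o_P(b_n)$.

Also $X_0^{*T}\epsilon=O_P(1)$, while (19) gives $\sum_iX^*_{i0}t_i^2=-b_n/w^2+o_P(b_n)$. Hence
$$
\hat\tau\hat T=\{-\Lambda'''(1)/(2w^3)+o_P(1)\}\,b_n .
$$
Here $\hat\tau\asymp1$ and $\Lambda'''(1)<0$, so $\hat T\to\infty$ in probability. With probability tending to one, $P\ge\Pi(\hat T,1,\infty)$, and this tends to $1$. ∎

## 6 Discussion

Theorem 2 justifies truncated Gaussian inference after (1), and Theorem 3 shows that its sparsity range is sharp up to logarithms when $L$ is bounded. Three questions remain.

1. **Worst-case designs.** Theorem 2 needs $L^2s\ll\sqrt n$, while the examples fail near $Ls\approx\sqrt n$. With no bound on $L$, we place the threshold only between $n^{1/4}$ and $n^{1/3}$. We do not claim that the exponent $1/5$ is optimal.
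2. **Rare states.** The bound (3) controls the conditional law for all states outside a set of small total probability. It gives no guarantee for a prescribed very rare state.
3. **Data-driven penalties.** We keep $\lambda$ fixed. Cross-validation adds constraints that the present proof does not cover.

## Appendix A: Proof of Lemma 1

Let $w(t)=e^{-Tt-t^2/2}$ and $I_\pm=\int_0^{d_\pm}w(\pm t)\,dt$, so that $\Pi=I_-/(I_-+I_+)$. Under the density proportional to $w$ on $[-d_-,d_+]$, we have $\partial_T\Pi=-\operatorname{Cov}(\mathbf 1\{t<0\},t)$. A unit-variance normal law truncated to an interval has variance at most $1$. This gives the first bound.

By symmetry it remains to treat $d=d_+$. Let $c=\log w(d)$. Log-concavity gives
$$
I_+\ge d\int_0^1e^{cx}dx\ge\frac{d\,w(d)}{1+c_+}.
$$
Hence $|\partial\Pi/\partial\log d|\le(1+c_+)\Pi$. If $c>0$ then $T<0$. In that case $I_-\le1/|T|$, and $w'\le|T|w$ gives $I_+\ge(e^c-1)/|T|$. So $\Pi\le e^{-c}$, and the second bound follows from $(1+c)e^{-c}\le1$.

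For the last claim, suppose first that $T\ge-r/4$. Since $w(t+r)\le w(t)w(r)$ for $t\ge0$,
$$
\int_r^\infty w\le e^{-r^2/4}\int_0^\infty w,
$$
which suffices. If $T<-r/4$, then for every $d\ge r$ we have $\Pi\le\Pi(T,d_-,r/4)\le1/w(r/4)\le e^{-r^2/32}$. ∎

## Appendix B: Proof of Lemma 3

(a) Both $H$ and $V$ have the form $\sum_i\mathbb E[w_i(x_i^T\Delta)x_ix_i^T]$. After conditioning on $x_i$, the weights are $\asymp1$ on $\mathcal R$, with $r$-th derivatives at most $\ell^{Cr}$. Each coordinate derivative adds a factor $|x_{il}|\le B/\sqrt n$. The last bound follows from $|x_i^Ta|\le B\|a\|_1/\sqrt n$ and Cauchy–Schwarz.

(b) Restrict all matrices to $A$, and let a subscript $0$ denote evaluation at $\beta^0$. By (a), the rows of $H-H_0$ and $V-V_0$ have $\ell_2$ norm $O(\sqrt{s/n})$. We use
$$
\Theta-\Theta_0=-\Theta_0(H-H_0)\Theta,
$$
$$
\Theta V\Theta-\Theta_0V_0\Theta_0=-\Theta_0(H-H_0)\Theta V\Theta+\Theta_0(V-V_0)\Theta-\Theta_0V_0\Theta_0(H-H_0)\Theta .
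$$
Apply these to a vector with entries in $[-1,1]$, whose $\ell_2$ norm is $O(\sqrt s)$. Every term has $\ell_\infty$ norm $O(Ls/\sqrt n)$.

(c) First let $D=D_E$, and denote $J$ by $J_E$. For $l\in E$, the $l$-th row of $J_E^{-1}$ is $r_l=\Theta_Ee_l$. For $l\notin E$ it is
$$
r_l=e_l-\Theta_EHe_l=c_l\Theta_Ae_l,\qquad A=E\cup\{l\},\quad c_l=1/(\Theta_A)_{ll}\asymp1 .
$$
So $\|r_l\|_1\lesssim L$ and $\|r_l\|_2\lesssim1$, and $r_l^THe_l$ equals $1$ or $c_l$. This gives the first three bounds.

The fourth follows from (b). For $l\notin E$ we use $\Theta_E=\Theta_A-r_lr_l^T/c_l$, which gives
$$
\Theta_EVr_l=c_l\Theta_AV\Theta_Ae_l-r_l(r_l^TVr_l)/c_l .
$$

For general $D$, the $k$-th column of $J$ is affine in $D_{kk}$. So $\det J$ and $\operatorname{adj}J$ are affine in each $D_{kk}$. They are therefore the averages of $\det J_E$ and $\operatorname{adj}J_E$ with weights $\prod_{k\in E}D_{kk}\prod_{k\notin E}(1-D_{kk})$. Since $\det J_E=\det H_{EE}>0$, the matrix $J^{-1}$ is a convex combination of the $J_E^{-1}$. The first three bounds are preserved.

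(d) Let $f=\psi$, or $f=\hat\psi$ on $\Omega_0$. Suppose $\beta'$ is local and $\beta-\beta'$ is $10s$-sparse. Convexity, (a) and (7) give
$$
\langle\nabla f(\beta)-\nabla f(\beta'),\beta-\beta'\rangle\ge\ell^{-C}\|\beta-\beta'\|_2\min\{\|\beta-\beta'\|_2,\sqrt{n/s}\}.\tag{20}
$$
Take $\beta'=\beta^0$. Both gradients are $O(1)$ in $\ell_\infty$, so the left side is $O(\sqrt s\|\Delta\|_2)$. Since $s/\sqrt n\le\eta^5$, this forces $\|\Delta\|_2\lesssim\sqrt s$.

Next center (20) at $\beta$. On a sphere about $\beta$ in $\mathbb R^E$, of suitable radius $O(\sqrt s)$, the outward derivative of $\psi$ is positive. So $\psi$ has a minimizer over $\mathbb R^E$ inside this sphere. It is unique by (a). ∎

## Appendix C: Proof of Lemma 2

By Bernstein's inequality, $\|\nabla\hat\psi(\beta^0)\|_\infty\le\lambda/2$ with probability at least $1-n^{-2}$. Work on the intersection of this event with $\Omega_0$. By (7), the sparse eigenvalues of $\hat H$ on $\mathcal R$ lie between positive constants $c_B$ and $c_B'$ that depend only on $B$. Let $A_0=\operatorname{supp}\beta^0$.

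For $A\supseteq A_0$ with $|A|\le2s$, consider (1) restricted to $A$. By (20) it has a local solution $\beta$. The KKT conditions give
$$
c_B\|\Delta\|_2^2\le\langle\nabla\hat\psi(\beta)-\nabla\hat\psi(\beta^0),\Delta\rangle\le\tfrac32\lambda\sqrt{|A_0|}\,\|\Delta\|_2 .
$$
Let $F=\{k:|\nabla_k\hat\psi(\beta)|\ge3\lambda/4\}$, which contains $\operatorname{supp}\beta$. Any $F'\subseteq F$ with $|F'|\le s$ satisfies
$$
|F'|\lambda^2/16\le\|\{\nabla\hat\psi(\beta)-\nabla\hat\psi(\beta^0)\}_{F'}\|_2^2\le c_B'^2\|\Delta\|_2^2 .
$$
For $C_B$ large this forces $|F|<s$.

Now choose $A$ to minimize the restricted optimal value. If $\beta$ violated a KKT condition of the full problem, then $A_0\cup F$ would give a smaller value. That set has at most $2s$ elements, a contradiction. So $\beta$ solves (1).

Since $\Lambda$ is strictly convex, all solutions of (1) have the same gradient. Hence $\hat A\subseteq F$, and $|\hat A|\le s$. ∎
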